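# Riemann–Roch for iterated Laurent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=R((t_1))\cdots((t_n))$. The group $GL_r(A)\rtimes\operatorname{Aut}(A)$ carries a determinant class of degree $n+1$, which for $n=1$ is the determinant central extension. We compute this class for all $n$ and $r$, over artinian local rings of any characteristic. After multiplication by an explicit integer depending only on $n$, it is the Contou-Carrère symbol of $(\operatorname{ch}\cdot\operatorname{Td})_{n+1}$. We deduce this from an Adams–Riemann–Roch theorem for the index map $K(A)\to\Sigma^nK(R)$ that is natural in all changes of coordinates. We also show that higher commutators detect every Chern polynomial of weight $n+1$.

## 1. Introduction

### 1.1 The problem and earlier results

Anderson and Pablos Romo [AP] showed that, for an artinian local ring $R$, the Contou-Carrère symbol on $R((t))^\times$ is, up to sign, the commutator in a determinant central extension. They viewed this as an integrated version of Tate's theory of residues, and asked for an integrated version of Beilinson's $n$-dimensional theory [Be].

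In dimension $n$ the central extension is replaced by a cohomology class of degree $n+1$ on the group of all gauge transformations and changes of coordinates. This class is the local counterpart of the determinant of cohomology, and computing it is the local Riemann–Roch problem. The best previous results are these.

- **Units, any dimension.** Osipov–Zhu [OZ] for $n=2$, and Braunling–Groechenig–Wolfson [BGW1] for all $n$, identified the higher commutator of $n+1$ units with the higher Contou-Carrère symbol and proved reciprocity laws. Gorchinskiy–Osipov [GO1] developed the local theory of this symbol. No Todd class occurs in this case.
- **Groups, dimension one, characteristic zero.** Kapranov–Vasserot [KV] proved a Riemann–Roch formula for $GL_r(R((t)))$. Osipov [Os] proved one for $R((t))^\times\rtimes\operatorname{Aut}R((t))$.
- **Lie algebras, characteristic zero.** The infinitesimal theory goes back to Beilinson–Schechtman [BS] and Feigin–Tsygan [FT]. On the punctured $n$-disc, Faonte–Hennion–Kapranov [FHK] treated current algebras, and Gui–Williams [GW] recently treated vector fields.

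To my knowledge, no Riemann–Roch formula for the group cohomology class was known for any $n\ge2$. We prove one for all $n$. It includes positive and mixed characteristic, where one cannot integrate a Lie algebra identity.

### 1.2 Setting

Base rings are commutative with connected spectrum. Fix $n\ge1$ and order $\mathbb Z^n$ lexicographically, with the last coordinate dominant. Then $A=A(R)=R((t_1))\cdots((t_n))$ is the ring of series $\sum a_jt^j$ with well-ordered support.

Call a series *small* if it is the sum of a nilpotent series and a series supported in $j>0$. Let $U$ be the group of upper unitriangular integer matrices. We use two facts from [GO1, GO2].

- Every unit of $A$ has the form $c\,t^\nu(1+h)$, with $c\in R^\times$ and $h$ small.
- The group $\Gamma(R)$ of continuous $R$-automorphisms of $A$ consists of the substitutions
$$\phi(t_i)=c_i\,t^{ue_i}(1+h_i),\qquad c_i\in R^\times,\quad u\in U,\quad h_i\text{ small}.\tag{1}$$
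It is functorial in $R$, and $\phi\mapsto u$ is a homomorphism.

Let $\mathcal L$ be the category whose objects are base rings and whose morphisms $R\to R'$ are pairs $(\rho,\phi)$, with $\rho$ a ring map and $\phi\in\Gamma(R')$. The pair acts by $\phi\circ A(\rho):A(R)\to A(R')$.

A *diagram* is a functor $s\mapsto R_s$ from a small category $\mathcal S$ to $\mathcal L$. Put $A_s=A(R_s)$. A *bundle* on the diagram consists of free $A_s$-modules $E_s$ of a fixed finite rank, with transitive isomorphisms $A_{s'}\otimes_{A_s}E_s\cong E_{s'}$. Examples are $\Omega=\bigoplus A\,dt_i$ and its dual $T$. We write $H^i(\mathcal S,-)=\lim^i_{\mathcal S}$, in additive notation.

In the main example, $\mathcal S$ is the one-object category of
$$\mathcal G_r(R)=GL_r(A)\rtimes\Gamma(R),$$
the bundle is $E=A^r$, and $H^i$ is group cohomology.

Let $K$ be nonconnective $K$-theory. Viewing $A$ as an $n$-Tate module over $R$ gives the *index map*
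$$\pi_!:K(A)\longrightarrow\Sigma^nK(R),$$
which is natural on $\mathcal L$. We construct it in §2. Up to a universal sign,
$$\mathrm{CC}=\det\circ\,\pi_!:K_{n+1}(A)\to R^\times$$
is the higher Contou-Carrère symbol.

### 1.3 Results

Let $\psi^q$ be the Adams operation. Let $\theta^q$ be Bott's multiplicative class, given on a line bundle by $\theta^q(L)=1+L+\dots+L^{q-1}$.

**Theorem A (local Adams–Riemann–Roch).** *Let $q$ be a prime. On the full subcategory of $\mathcal L$ consisting of $\mathbb Z[1/q]$-algebras, there is a natural homotopy*
$$\psi^q\circ\pi_!\;\simeq\;\pi_!\circ\big(\theta^q(\Omega)^{-1}\cdot\psi^q\big):\ K(A)\longrightarrow\Sigma^nK(R)[1/q].$$

There is no regularity or finiteness assumption on $R$. For a single ring, $\Omega$ is free and $\theta^q(\Omega)=q^n$. The content of the theorem is its naturality under changes of coordinates.

Now fix a prime $p$. Call a $\mathbb Z_{(p)}$-algebra $R$ *admissible* if $K_0(R)=\mathbb Z$ and $K_i(R)=0$ for $i<0$. Every artinian local ring is admissible for some $p$. So are regular local rings and Laurent polynomial rings over fields. Admissibility is preserved by nilpotent extensions and filtered colimits.

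Squaring the graded determinant removes its sign rule. For admissible $R$ this gives a natural map of spectra $\det^2:K(R)\to\Sigma HR^\times$, where $H$ denotes the Eilenberg–MacLane spectrum. A virtual bundle $x$ on a diagram of admissible rings therefore has a class
$$\delta(x)={\det}^2\,\pi_!(x)\in H^{n+1}(\mathcal S,R^\times).$$
This is the square of the determinant class. For $n=1$ it is the square of the extension in [AP], up to the choice of inverse (see [BGW2]).

Call a bundle *local* if it has rank one, or if it is given as the extension of a bundle over a diagram of local $\mathbb Z_{(p)}$-algebras $O_s\to A_s$. If the $R_s$ are artinian, then the $A_s$ are local, so every bundle is local. The bundle $T$ is always local (§5.1).

A local bundle has Chern classes $c_i\in H^i(\mathcal S,K_i(A))$. For an integer polynomial $Q$ of weight $n+1$ in Chern classes, put
$$\langle Q\rangle=\mathrm{CC}_*(Q)\in H^{n+1}(\mathcal S,R^\times).$$

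Let $\mathcal R$ be the representation ring of $GL_r\times GL_n$. Given $E$ of rank $r$, each $x\in\mathcal R$ defines a virtual bundle built from $E$ and $T$. Put
$$\mathrm{RR}(x)=\big(\operatorname{ch}(x)\operatorname{Td}(T)\big)_{n+1},\qquad N=\prod_{\ell\text{ prime}}\ell^{\,\sum_{i\ge0}\lfloor (n+1)/(\ell^i(\ell-1))\rfloor}.$$
The integer $N$ is Minkowski's number. It equals $24,48,5760$ for $n=1,2,3$.

**Theorem B (local Grothendieck–Riemann–Roch).** *Let $E$ be a local bundle of rank $r$ on a diagram of admissible rings, and let $x\in\mathcal R$. Then $N\cdot\mathrm{RR}(x)$ has integer coefficients, and*
$$N\,\delta(x)=2\,\big\langle N\cdot\mathrm{RR}(x)\big\rangle\quad\text{in }H^{n+1}(\mathcal S,R^\times).$$
*In particular this holds in $H^{n+1}(\mathcal G_r(R),R^\times)$ for every artinian local ring $R$.*

For example, let $n=2$, let $L$ be a line bundle, and put $l=c_1(L)$ and $c_i=c_i(T)$. Then
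$$48\,\delta(L)=4\,\big\langle 4l^3+6l^2c_1+2l(c_1^2+c_2)+c_1c_2\big\rangle .$$

It matters that $N$ is independent of $R$. If $(R,\mathfrak m)$ is artinian of residue characteristic $p$, then $1+\mathfrak m$ is killed by a power of $p$. A formula with rational coefficients would lose this whole part of $R^\times$, which is the part that carries Witt's pairing in [AP].

**Theorem C (non-degeneracy).** *Let $Q\neq0$ be an integer polynomial of weight $n+1$ in $c_1(E),\dots,c_r(E),c_1(T),\dots,c_n(T)$. There are a finite-dimensional local $\mathbb Q$-algebra $R$ and commuting elements $g_0,\dots,g_n\in\mathcal G_r(R)$ such that the value of $\langle Q\rangle$ on the cycle $g_0\wedge\dots\wedge g_n$ has infinite order.*

Theorems B and C together show that **$\delta(x)$ is torsion for all artinian local $R$ if and only if $\mathrm{RR}(x)=0$.** In particular, in every dimension, $\delta(1)$ has infinite order on $\Gamma(R)$ for suitable $R$. Indeed, in Chern roots, $\operatorname{Td}_{n+1}$ contains $y_1^{n+1}$ if $n$ is odd and $y_1^ny_2$ if $n$ is even.

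**Corollary D.** *Let $R$ be artinian local, with residue field $\kappa$ of characteristic $0$ or greater than $n+2$. Let $H'$ be the kernel of $H^{n+1}(\Gamma(R),R^\times)\to H^{n+1}(\Gamma(R),\kappa^\times)$. Then $N$ is invertible on $H'$, and every virtual bundle $x$ built from $T$ satisfies $\delta(x)=2\langle\mathrm{RR}(x)\rangle$ in $H'$.*

I do not claim that $N$ is optimal. It has the same $\ell$-part as the Todd denominator $\prod\ell^{\lfloor (n+1)/(\ell-1)\rfloor}$ whenever $\ell(\ell-1)>n+1$. For $n=r=1$ over $\mathbb Q$, Theorem B gives the fourth power of Osipov's identity.

### 1.4 Method

We use Atiyah's description of $\psi^q$ by cyclic powers [At2], and Nori's idea [No] of proving Riemann–Roch by localizing on the diagonal of $X^q$. Our model for the index is a variant of the Pedersen–Weibel delooping [PW].

The obstacle to Nori's argument here is that $\operatorname{Spec}A$ is not proper. The index for its $q$-th power shifts degree by $qn$, while the index for the diagonal shifts it by $n$. We handle the extra directions with a category of operators that may move arbitrarily far towards the diagonal, but only a bounded distance in other directions. This category is large enough to contract the Koszul complex of the diagonal, and its localized equivariant $K$-theory is that of a point.

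## 2. The index map

Stable $\infty$-categories are small and idempotent complete, and exact sequences of them are understood up to retracts. For an additive category $\mathcal A$, let $\operatorname{Perf}\mathcal A$ be the idempotent completion of its $\infty$-category of bounded complexes, and put $K(\mathcal A)=K(\operatorname{Perf}\mathcal A)$. Multilinear functors extend to $\operatorname{Perf}$, and we keep their names. Write $\operatorname{Free}(R)$ for the category of finitely generated free modules.

We use Neumann's lemma in the following form. For well-ordered sets $Z_1,\dots,Z_m\subset\mathbb Z^n$, the sum map $\prod Z_i\to\mathbb Z^n$ has finite fibres and well-ordered image. A well-ordered set of positive elements generates a well-ordered monoid.

**Lemma 2.1.** *Let $\mathcal A'\subset\mathcal A$ be a full additive subcategory. Suppose each $M\in\mathcal A$ has an increasing sequence of direct summands $M_d\in\mathcal A'$ such that every map from an object of $\mathcal A'$ to $M$ factors through some $M_d$. Then*
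$$\operatorname{Perf}\mathcal A'\to\operatorname{Perf}\mathcal A\to\operatorname{Perf}(\mathcal A/\mathcal A')$$
*is exact. Here $\mathcal A/\mathcal A'$ is the quotient by the maps that factor through $\mathcal A'$.*

*Proof.* The map $\operatorname{colim}M_d\to M$ is the coreflection of $M$ onto $\operatorname{Ind}\operatorname{Perf}\mathcal A'$. So for $M'\in\mathcal A$, the mapping spectrum from $M'$ to $M$ in the Verdier quotient is the cofibre of
$$\operatorname{colim}\operatorname{Hom}(M',M_d)\to\operatorname{Hom}(M',M).$$
This map is injective, with cokernel $\operatorname{Hom}_{\mathcal A/\mathcal A'}(M',M)$. ∎

For $Y\subset\mathbb Z^n$, define an additive category $\mathcal B(Y;\mathcal A)$. Its objects are families $(M_j)_{j\in Y}$ in $\mathcal A$. Its morphisms are matrices $(f_{j'j}:M_j\to M'_{j'})$ for which
$$\{j'-j: f_{j'j}\ne0\}$$
is well ordered. Composition is defined by Neumann's lemma. Put
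$$Y_i=\mathbb Z^i\times0,\qquad Y_i^\pm=\{j\in Y_i:\pm j_i\ge0\}.$$
Write $\mathcal B(\mathcal A)=\mathcal B(\mathbb Z^n;\mathcal A)$ and $\mathcal B(R)=\mathcal B(\operatorname{Free}R)$.

**Lemma 2.2.** *After applying $\operatorname{Perf}$, the rows of*
$$\begin{array}{ccc}\mathcal B(Y_{i-1};\mathcal A)&\to&\mathcal B(Y_i^-;\mathcal A)\\ \downarrow&&\downarrow\\ \mathcal B(Y_i^+;\mathcal A)&\to&\mathcal B(Y_i;\mathcal A)\end{array}$$
*are fully faithful, and the induced functor between their quotients is an equivalence. Each $\mathcal B(Y_i^\pm;\mathcal A)$ has an endofunctor $F$ with $F\cong\mathrm{id}\oplus F$, naturally in $\mathcal A$.*

*Proof.* A morphism over $Y_i$ lowers the $i$-th coordinate by a bounded amount. Let $M_d$ be the part of $M$ with $j_i\ge-d$. It is isomorphic, by a shift, to an object over $Y_i^+$. If $M$ lies over $Y_i^-$, then collapsing finitely many layers makes $M_d$ isomorphic to an object over $Y_{i-1}$. So Lemma 2.1 applies to both rows.

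The functor between the additive quotients is full and essentially surjective. It is faithful because, in either quotient, a map to $M$ vanishes exactly when it factors through some $M_d$.

For $F$, take the sum of the translates by $\pm me_i$ over $m\ge0$. This sum is finite at each point. ∎

Thus $K$ vanishes on the half-spaces, and the squares give an equivalence
$$\sigma:\Sigma^nK(\mathcal A)\xrightarrow{\ \sim\ }K(\mathcal B(\mathcal A)).\tag{2}$$
The group $U$ preserves the order and all the sets $Y_i$ and $Y_i^\pm$. It acts on the squares by relabelling, so $\sigma$ is $U$-equivariant.

Define $\pi:\operatorname{Free}(A)\to\mathcal B(R)$ by $\pi(A)=(R\,t^j)_j$, with each series acting by its multiplication matrix. Let $(\rho,\phi)$ act on $\mathcal B(R)$ by base change along $\rho$ and relabelling by $u$.

Then $\pi$ is natural on $\mathcal L$. To see this, write each $h_i$ in (1) as a nilpotent series plus a positively supported one. Only finitely many monomials in the nilpotent parts are nonzero. By Neumann's lemma, all monomials in the $h_i$ are supported in a single well-ordered set $Z$. Hence
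$$\phi(t^j)=c^jt^{uj}\prod_i(1+h_i)^{j_i}$$
is supported in $uj+Z$ for every $j$. The same applies to $\phi^{-1}$. So the matrix of $\phi$ is an isomorphism $u_*\pi(A)\to\pi(A)$ in $\mathcal B(R)$. It intertwines multiplication by $f$ with multiplication by $\phi(f)$, and these matrices compose as the automorphisms do.

We define $\pi_!=\sigma^{-1}\pi$.

**Comparison with the usual definitions.** Sending $M$ to the ind-pro object formed by the layers $-a\le j_i<b$ defines, inductively, a functor from $\mathcal B(Y_i;\operatorname{Free}R)$ to $i$-Tate modules. This functor is unchanged by relabelling. It sends objects over $Y_i^+$ to pro-objects and objects over $Y_i^-$ to ind-objects. It therefore maps the square of Lemma 2.2 to the square that defines Saito's delooping [Sa], so $\pi_!$ is the Tate index.

Similarly, put $A'=R((t_1))\cdots((t_{i-1}))$. Expansion in monomials maps the localization sequence of $A'[[t_i]]\to A'((t_i))$ to that of $\mathcal B(Y_{i-1})\subset\mathcal B(Y_i^+)$. On $t_i$-torsion complexes it is restriction of scalars to $A'$ followed by $\pi$. So on homotopy groups $\pi_!$ is, up to sign, the iterated boundary map used to define the symbol in [GO1]; compare [BGW1].

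## 3. Cyclic powers

Fix a prime $q$. Put $k=\mathbb Z[1/q]$ and $\Lambda=k[\zeta]$, where $\zeta$ is a primitive $q$-th root of unity. In §§3–4 all categories are $k$-linear.

Let $G$ be the group of affine maps $x\mapsto ax+b$ of $\mathbb F_q$, and let $C$ be its subgroup of translations. It acts on $\Lambda$ by $\zeta\mapsto\zeta^a$. Using $G$ instead of $C$ lets us avoid adjoining $\zeta$ to $R$.

For a stable category $\mathcal C$ with $G$-action, put
$$\mathcal C^G=(\mathcal C\otimes_k\Lambda)^{hG},\qquad K_G(\mathcal C)=K(\mathcal C^G).$$
The element $-\zeta/q$ has $G$-trace $1$, so every object of $\mathcal C^G$ is a retract of an induced object. Hence these homotopy fixed points agree with the homotopy orbits. It follows that $\mathcal C\mapsto\mathcal C^G$ preserves exact sequences and filtered colimits. In particular, (2) holds for $K_G$ whenever $G$ acts on $\mathcal A$.

Let $\chi$ be the semilinear representation $\Lambda v$ on which $x\mapsto ax+b$ sends $v$ to $\zeta^bv$. Put $z=[\chi]$. Decomposing under $C$ and applying Galois descent gives $\Lambda\rtimes G\cong\prod_{\mathbb Z/q}M_{q-1}(k)$. So for a trivial action,
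$$K_G(\mathcal C)=\bigoplus_{i\in\mathbb Z/q}z^iK(\mathcal C).$$

For an arbitrary action, define
$$\Phi(\mathcal C)=K_G(\mathcal C)[(1-z)^{-1}].$$
Inverting $1-z$ in $\mathbb Z[z]/(z^q-1)$ gives $\mathbb Z[\zeta,1/q]$. For a trivial action we therefore have $\Phi(\mathcal C)=\bigoplus_{i=0}^{q-2}z^iK(\mathcal C)[1/q]$. Let
$$\tau:\Phi(\mathcal C)\to K(\mathcal C)[1/q]$$
be the projection onto the summand $i=0$. It is natural in $\mathcal C$ and commutes with products by non-equivariant classes.

**Lemma 3.1.** *Suppose $\mathcal C$ is a finite direct sum of subcategories $\mathcal C_s$ permuted by $G$, and $C$ acts freely on the index set. Then $1-z$ kills $\pi_*K_G(\mathcal C)$.*

*Proof.* The category $\mathcal C^G$ is the product, over orbits, of the categories $(\mathcal C_s\otimes\Lambda)^{hG_s}$. A stabilizer $G_s$ has order prime to $q$, so it fixes a point of $\mathbb F_q$. Choose $s$ in its orbit so that this point is $0$. Then $\chi$ is trivial on $G_s$. ∎

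Let $G$ permute the factors of $\mathcal C^{\otimes q}$, which we index by $\mathbb F_q$.

**Lemma 3.2.** *The functor $\mathcal C\mapsto\Phi(\mathcal C^{\otimes q})$ preserves filtered colimits and sends exact sequences to cofibre sequences.*

*Proof.* The first assertion is clear. Let $\mathcal C'\to\mathcal C\to\mathcal C''$ be exact. For $S\subset\mathbb F_q$, let $\mathcal C_S\subset\mathcal C^{\otimes q}$ be the tensor product with $\mathcal C'$ in the slots belonging to $S$ and $\mathcal C$ in the others. Let $\mathcal F_j$ be the thick subcategory generated by the $\mathcal C_S$ with $|S|=j$. Then $\mathcal F_q=\mathcal C'^{\otimes q}$ and $\mathcal F_0/\mathcal F_1=\mathcal C''^{\otimes q}$.

On $\operatorname{Ind}(\mathcal C^{\otimes q})$, let $L_a$ be the localization that kills $\mathcal C'$ in slot $a$. These localizations commute. For $M\in\mathcal C_S$ with $|S|=j$, put $LM=(\prod_{a\notin S}L_a)M$. The fibre of $M\to LM$ lies in $\operatorname{Ind}\mathcal F_{j+1}$. Also $LM$ is right orthogonal to $\mathcal C_{S'}$ whenever $S'\not\subset S$. Thus $LM$ is the localization of $M$ away from $\mathcal F_{j+1}$, and the images of the $\mathcal C_S$ in $\mathcal F_j/\mathcal F_{j+1}$ are mutually orthogonal.

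For $0<j<q$, the group $C$ acts freely on the subsets of size $j$. Lemma 3.1 gives $\Phi(\mathcal F_j/\mathcal F_{j+1})=0$. ∎

The universal property of nonconnective $K$-theory [CT, HSS] says that $\operatorname{Nat}(K,F)\simeq F(\operatorname{Perf}k)$ for any functor $F$ to spectra with the two properties in Lemma 3.2. The unit of $\Phi(k)$ thus gives a natural map
$$P:K(\mathcal C)\to\Phi(\mathcal C^{\otimes q}).$$
The space of objects of $\mathcal C$ is corepresented by $\operatorname{Perf}k$. By the Yoneda lemma, $P[M]=[M^{\otimes q}]$ naturally in $\mathcal C$ and $M$.

For a commutative $k$-algebra $R$, let $P_R:K(R)\to\Phi(R)$ be $P$ followed by the tensor product over $R$. Our model for the Adams operation is
$$\psi^q=\tau P_R.$$

This is the usual operation on bundles. Write $V^{\otimes q}\otimes\Lambda=\bigoplus V_i\otimes\chi^i$, so that $\psi^q[V]=[V_0]-[V_{q-1}]$. The $V_i$ are representations of $GL(V)$ over $k$. Taking the trace of $g^{\otimes q}$ composed with a $q$-cycle gives
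$$\sum_i\zeta^i\operatorname{tr}(g\mid V_i)=\operatorname{tr}(g^q).$$
These characters have integer coefficients, so $V_0-V_{q-1}$ has character $\operatorname{tr}(g^q)$. Classes in the representation ring of a split reductive group over $k$ are determined by their characters [Se]. Hence, on any diagram, our $\psi^q$ agrees with the usual operation on $\mathcal R$.

## 4. Proof of Theorem A

### 4.1 The directions normal to the diagonal

Let
$$W=\Big\{(w_a)\in(\mathbb R^n)^{\mathbb F_q}:\sum w_a=0\Big\}.$$
Define an additive category $\mathcal D=\mathcal D(R)$. Its objects are families $(M_w)$ in $\operatorname{Free}(R)$ indexed by the integer points of $W$. Its morphisms are the matrices $(f_{w'w})$ for which there is a constant $d$ with
$$f_{w'w}\ne0\ \Longrightarrow\ \operatorname{dist}\big(w',[0,w]\big)\le d.$$
Here $[0,w]$ is the line segment. These matrices have finite columns and are closed under composition. The group $G\times U$ acts by relabelling. Let $\iota:\operatorname{Free}(R)\to\mathcal D$ place a module at the origin.

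**Lemma 4.1.** *The homotopy groups of the cofibre of $\iota:K_G(R)\to K_G(\mathcal D)$ are killed by $(1-z)^{\dim W}$. Hence*
$$\iota\sigma:\Sigma^n\Phi(R)\to\Phi(\mathcal B(\mathcal D))$$
*is an equivalence.*

*Proof.* The coordinate hyperplanes cut $W$ into a $G$-invariant fan of pointed cones. Let $\mathcal D_j$ consist of the objects supported within bounded distance of the $j$-skeleton. Then $\iota$ identifies $\operatorname{Free}(R)$ with $\mathcal D_0$, and $\mathcal D_{\dim W}=\mathcal D$.

A metric neighbourhood of a union of cones is star-shaped about $0$. So a morphism out of an object supported near such a union lands within bounded distance of that union. Lemma 2.1 therefore applies to $\mathcal D_{j-1}\subset\mathcal D_j$.

Every object of $\mathcal D_j$ is a finite sum of objects each supported near a single $j$-dimensional cone. A morphism between objects near two different cones lands within bounded distance of both, and hence of their intersection. So $\mathcal D_j/\mathcal D_{j-1}$ is a direct sum indexed by the $j$-dimensional cones.

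For $j\ge1$, the group $C$ permutes these cones freely. Indeed, a nonzero $C$-stable pointed cone would contain a nonzero fixed vector, whereas $W^C=0$. Apply Lemma 3.1 for each $j$. The last assertion follows from (2). ∎

### 4.2 The $q$-fold product

Let $Y\subset\mathbb Z^n$ be a submonoid, such as $Y_i$ or $Y_i^\pm$. Define a multilinear functor
$$\boxtimes:\mathcal B(Y;\operatorname{Free}R)^{\times q}\to\mathcal B(Y;\mathcal D)$$
by placing $\bigotimes_aM^a_{j_a}$ in degree $m=\sum j_a$, at the point $(qj_a-m)_a\in W$.

On morphisms, take tensor products of matrices. By Neumann's lemma, the possible changes of degree form a well-ordered set. Each change of degree arises from only finitely many tuples of displacements. So each component moves points of $W$ a bounded distance, and is a morphism of $\mathcal D$.

The functor $\boxtimes$ is $G\times U$-equivariant and natural in $R$ and $Y$. For $Y=0$ it is the tensor product followed by $\iota$.

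Composing $P$ with $\boxtimes$ gives maps
$$P_Y:K(\mathcal B(Y;\operatorname{Free}R))\to\Phi(\mathcal B(Y;\mathcal D))$$
which form maps between the squares of Lemma 2.2. Therefore, naturally on $\mathcal L$,
$$P_{\mathbb Z^n}\circ\sigma\simeq\iota\sigma\circ\Sigma^nP_R.\tag{3}$$

Let $B=B(R)$ be the ring of series in variables $t_{a,i}$, for $a\in\mathbb F_q$ and $1\le i\le n$, whose support has finite fibres and well-ordered image under the sum map $(\mathbb Z^n)^{\mathbb F_q}\to\mathbb Z^n$. Put $v_{a,i}=t_{a,i}/t_{0,i}$ for $a\ne0$. Then
$$B=R[v^{\pm1}]((t_{0,1}))\cdots((t_{0,n})).$$
The group $G$ acts on $B$. There are equivariant ring maps $A^{\otimes q}\to B\xrightarrow{\mu}A$, with $\mu(t_{a,i})=t_i$.

An element $\phi\in\Gamma(R)$ acts on $B$ by substitution in each group of variables. The matrix of this substitution is $\phi^{\boxtimes q}$, so every coefficient of the result is a finite sum. The substitution is multiplicative and commutes with $\mu$, since this holds on monomials. Thus $B$ is a functor on $\mathcal L$.

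Expansion in monomials gives $\pi':\operatorname{Free}(B)\to\mathcal B(\mathcal D)$, with $\pi'(B)=\pi(A)^{\boxtimes q}$. It is $G$-equivariant, and it is natural on $\mathcal L$ through the matrices $\phi^{\boxtimes q}$.

Let $P':K(A)\to\Phi(B)$ be $P$ followed by base change to $B$. Let $\Delta^*$ be base change along $\mu$. Naturality of $P$ gives
$$P_{\mathbb Z^n}\circ\pi\simeq\pi'\circ P',\qquad \Delta^*P'\simeq P_A.\tag{4}$$

### 4.3 The diagonal

The Koszul complex over $B$ on the elements $v_{a,i}-1$ resolves $A$. Indeed, it is obtained by taking iterated Laurent series in the $R$-split Koszul resolution of $R$ over $R[v^{\pm1}]$.

So $\Delta^*$ has a right adjoint $\Delta_*:\operatorname{Perf}A\to\operatorname{Perf}B$, which satisfies the projection formula. The resolution also shows that $\Delta_*$ commutes with change of $R$. It clearly commutes with automorphisms. The adjunction is therefore $G$-equivariant and natural on $\mathcal L$.

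**Lemma 4.2.** *There is a $G$-equivariant equivalence $\pi'\Delta_*\simeq\iota\pi$, natural on $\mathcal L$.*

*Proof.* The map $\mu$ preserves total degree and moves each point of $W$ to $0$. So it is a morphism $\pi'(B)\to\iota\pi(A)$ in $\mathcal B(\mathcal D)$. It defines a transformation $\pi'\to\iota\pi\Delta^*$ that is equivariant and natural on $\mathcal L$. Composing with the counit gives
$$\pi'\Delta_*\to\iota\pi\Delta^*\Delta_*\to\iota\pi.$$
We can test whether this is an equivalence on the generator $A$, forgetting all group actions. So we must show that the augmented Koszul complex is contractible in $\mathcal B(\mathcal D)$. Its differentials preserve total degree, so it suffices to contract it in $\mathcal D$ in each degree $m$.

The monomials of degree $m$ sit at the vertices of a tiling of $W$ by parallelepipeds. The edges correspond to multiplication by the $v_{a,i}$. The complex in degree $m$ is the augmented cellular chain complex of this tiling, with each cell placed at its base vertex.

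Let $d_0$ be the diameter of a tile. A reduced cellular cycle supported within distance $d$ of a segment bounds a cellular chain within distance $d+d_0$ of that segment. This is because the $d$-neighbourhood is convex and is contained in the union of the cells that meet it.

Now construct a contraction $s$ by induction on dimension. Let $s(1)$ be any vertex. Suppose $c$ is a cell with base vertex $w$. By induction, the reduced cycle $c-s\partial c$ is supported within a distance of $[0,w]$ that is bounded independently of $c$. Choose $s(c)$ to be a chain bounding it, as above. There are finitely many dimensions, so $s$ is a morphism in $\mathcal D$. ∎

Put $\theta=\theta^q(\Omega)$. It is a unit in $\lim_{\mathcal L}(K(A)[1/q])$, since it equals $q^n$ at each object.

**Lemma 4.3.** *On $\Phi(B)$ we have $\mathrm{id}\simeq\Delta_*\circ\theta^{-1}\circ\Delta^*$, naturally on $\mathcal L$.*

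*Proof.* Let $e=\Delta_*(1)\in\pi_0\lim_{\mathcal L}\Phi(B)$. Let $V\subset k^{\mathbb F_q}$ be the representation of vectors with sum zero. Then $V\otimes\Lambda\cong\chi\oplus\dots\oplus\chi^{q-1}$.

The differences $t_{a,i}-t_{b,i}$ give an equivariant Koszul resolution of $A$ with terms $B\otimes\bigwedge^j(V^{\oplus n})$. So at each object of $\mathcal L$,
$$e=\prod_{j=1}^{q-1}(1-z^j)^n=q^n.$$
Hence $e$ is a unit. The projection formula gives
$$y=e\cdot e^{-1}y=\Delta_*\big((\Delta^*e)^{-1}\Delta^*y\big)$$
as a natural identity of maps on $\Phi(B)$.

It remains to compute $\Delta^*e$ in the limit. Let $I=\ker\mu$. Taking partial differentials in each group of variables gives an isomorphism $I/I^2\cong\Omega\otimes V$, which is natural by the chain rule. The homology modules of $A\otimes^L_BA$ are canonically the free modules $\bigwedge^j(I/I^2)$. So its Postnikov filtration is natural on $\mathcal L$, and
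$$\Delta^*e=\sum_j(-1)^j\Big[\bigwedge\nolimits^j(\Omega\otimes V)\Big]=\prod_{i=1}^{q-1}\sum_j(-z^i)^j[\Omega^j]=\theta.$$
The last equality is the identity of symmetric polynomials that comes from $\prod_{i=1}^{q-1}(1-\zeta^iL)=1+L+\dots+L^{q-1}$. ∎

### 4.4 Conclusion

Using (3), (4), Lemma 4.3 and Lemma 4.2 in turn, we obtain
$$\iota\sigma\,P_R\,\pi_!\simeq P_{\mathbb Z^n}\pi\simeq\pi'P'\simeq\pi'\Delta_*\,\theta^{-1}P_A\simeq\iota\sigma\,\pi_!\,\theta^{-1}P_A.$$
Cancel $\iota\sigma$ by Lemma 4.1 and apply $\tau$. This proves Theorem A. ∎

### 4.5 A uniform version

Inverting $q$ need not commute with $H^i(\mathcal S,-)$, so Theorem B requires a slightly stronger statement.

A *family* is a set-indexed collection $(R_\alpha)_{\alpha\in I}$ of objects of $\mathcal L$. A morphism from it to $(R'_\beta)_{\beta\in J}$ is a map $f:J\to I$ together with morphisms $R_{f(\beta)}\to R'_\beta$. Extend all our spectra to families by taking products, and invert $q$ or $1-z$ **after** taking the product.

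Theorem A holds naturally on families, by the same proof. There are three points to check.

- $K$-theory commutes with products of stable categories [KW]. So $P$ is defined on families, as the composite
$$\prod K(\mathcal C_\alpha)\simeq K\Big(\prod\mathcal C_\alpha\Big)\to\Phi\Big(\big(\prod\mathcal C_\alpha\big)^{\otimes q}\Big)\to\Big(\prod K_G(\mathcal C_\alpha^{\otimes q})\Big)[(1-z)^{-1}].$$
- The equivalence (2), Lemma 4.2 and the projection formula hold before localization.
- The exponent in Lemma 4.1 and the class $\prod(1-z^j)^n$ in Lemma 4.3 are independent of $R$.

A diagram $\mathcal S$ gives a cosimplicial family $[m]\mapsto(R_{s_m})_{s_0\to\dots\to s_m}$. Totalizing a functor over this family computes $\lim_{\mathcal S}$. Totalizing the localized functor $\Sigma^{n+1}HR^\times[1/q]$ gives a spectrum with
$$\pi_0=H^{n+1}(\mathcal S,R^\times)[1/q],$$
because localization is exact.

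## 5. Proof of Theorem B

### 5.1 Chern classes

We first check that $\Omega$, and hence $T$, is local.

Small series are closed under sums and products, and $(1+h)^{-1}-1$ is small when $h$ is. They are closed under $t_i\partial_i$. Indeed, if $\nu$ is nilpotent, then substituting $t_i(1+y)$ for $t_i$ gives a nilpotent element of $A[[y]]$. All its coefficients are nilpotent, including $t_i\partial_i\nu$.

Small series are also preserved by $\Gamma(R)$. For small $h$, write $\phi(1+h)=c\,t^\nu(1+h')$. Reducing modulo each prime of $R$ shows that $\nu=0$ and that $c-1$ is nilpotent.

So the unitalization $O=\mathbb Z_{(p)}\oplus\{\text{small series}\}$ is a local ring, natural on $\mathcal L$. By (1), the transition matrices of $\Omega$ in the basis $dt_i/t_i$ have the form $u+(\text{small})$. They define a bundle over $O$.

For a bundle $V$ of rank $r$, put $\gamma_i(V)=\gamma^i(V-r)$. When $V=\bigoplus L_a$, this is the $i$-th elementary symmetric function of the $L_a-1$.

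**Lemma 5.1.** *For a local bundle $V$, the class $\gamma_i(V)$ lifts to $\pi_0\lim_{\mathcal S}\tau_{\ge i}K(A)$. The image of the lift in $H^i(\mathcal S,K_i(A))$ is the Chern class $c_i(V)$.*

*Proof.* For a bundle $L$ of rank one, $[L]-1$ has the lift given by $BA^\times\to\Omega^\infty\tau_{\ge1}K(A)$.

For the general case, let $\mathrm{Fil}^j$ be the $j$-connective cover of the Zariski sheaf $K$. This filtration is multiplicative, with graded pieces $\Sigma^jH\mathcal K_j$. Let $V$ be a vector bundle of rank $r$ on a smooth $\mathbb Z_{(p)}$-scheme $Y$. On $\mathbb P(V)$, let $h\in\pi_0\mathrm{Fil}^1$ be the canonical lift of $[\mathcal O(-1)]-1$. Consider
$$(1,h,\dots,h^{r-1}):\bigoplus_{i<r}\mathrm{Fil}^{j-i}(Y)\to\mathrm{Fil}^j(\mathbb P(V)).$$
For $j=0$ this is an equivalence by Quillen's projective bundle theorem. On graded pieces it is an equivalence by the projective bundle formula for $H^*(-,\mathcal K_*)$ [Sh, Gi]. That formula applies because Gersten's conjecture holds for smooth $\mathbb Z_{(p)}$-schemes [GL]. By induction the map is an equivalence for all $j$. By totalization the same holds for the universal bundle on the simplicial scheme $B_\bullet GL_r$.

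There are therefore unique classes $\tilde c_i\in\pi_0\mathrm{Fil}^i(B_\bullet GL_r)$ with $\tilde c_0=1$ and
$$\sum(-1)^i\tilde c_i\,h^{r-i}=0.$$
In $K$-theory this relation characterizes the $\gamma_i$. On graded pieces it defines the $c_i$.

Finally, $\mathrm{Fil}^i(O)=\tau_{\ge i}K(O)$ for a local ring $O$. Pull back to the diagram $(O_s)$ and extend scalars to $(A_s)$. ∎

We multiply Chern classes using the product induced by this filtration. It is the cup product, up to a sign convention depending only on degrees.

Let $F\subset\mathcal R$ be the ideal generated by the monomials of weight at least $n+2$ in the $\gamma_i(E)$ and $\gamma_i(T)$. Then $\mathcal R/F$ is the polynomial ring over $\mathbb Z$ on these classes, truncated above weight $n+1$.

The map ${\det}^2\pi_!:K(A)\to\Sigma^{n+1}HR^\times$ vanishes on $\tau_{\ge n+2}K(A)$. On $\tau_{\ge n+1}K(A)$ it is determined by its effect on $\pi_{n+1}$, which is $2\,\mathrm{CC}$. So Lemma 5.1 gives
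$$\delta(F)=0,\qquad \delta(Q(\gamma))=2\langle Q\rangle\quad\text{for }Q\text{ of weight }n+1.\tag{5}$$

### 5.2 The determinant of an Adams operation

**Lemma 5.2.** *For $q\ne p$, we have ${\det}^2\circ\psi^q\simeq q\cdot{\det}^2$, naturally on families of admissible rings.*

*Proof.* Both maps take values in $\Sigma HM$, where $M=(\prod_{\alpha\in I}R_\alpha^\times)[1/q]$. They agree on $\pi_1$, because the virtual representation $\psi^q(V)$ has determinant $(\det V)^q$. Since $K(R)$ is connective, their difference factors through $\pi_0=\mathbb Z^I$. It is thus given by an extension of the functor $\mathbb Z^I$ by the functor $M$.

As a functor to sets, $\mathbb Z^I$ is corepresented by the constant family $(\mathbb Z_{(p)})_{m\in\mathbb Z}$. So the extension has a natural set-theoretic section. It is then given by a symmetric cocycle in $\operatorname{Map}(\mathbb Z^2,\mathbb Z_{(p)}^\times)[1/q]$. Symmetric $2$-cocycles on $\mathbb Z$ are coboundaries, and localization is exact. Hence the extension splits. ∎

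### 5.3 Extracting the Todd class

Let $q\ne p$ be prime. Since $\theta=\theta^q(\Omega)$ has rank $q^n$, it is invertible in $(\mathcal R/F)[1/q]$. On that ring define
$$\Psi_q(x)=q^n\,\theta^{-1}\psi^q(x).$$
We claim that
$$\delta(\Psi_qx)=q^{n+1}\delta(x)\quad\text{in }H^{n+1}(\mathcal S,R^\times)[1/q].\tag{6}$$

Apply the uniform version of Theorem A to the cosimplicial family of $\mathcal S$, and then apply Lemma 5.2. This gives (6) with $\theta$ inverted in $\pi_0\operatorname{Tot}(\tau_{\ge0}K(A)[1/q])$. To compare the two inverses, write $\theta\theta'=1-f$ with $\theta'\in\mathcal R[1/q]$ and $f\in F[1/q]$. Then $\theta^{-1}-\theta'=f\theta^{-1}$ lifts to $\tau_{\ge n+2}$, so it contributes nothing. This proves (6).

We have $\operatorname{ch}(\gamma_i)=c_i+(\text{higher terms})$. So the map
$$\varrho(x)=\operatorname{ch}(x)\operatorname{Td}(T)$$
is a linear isomorphism from $(\mathcal R/F)\otimes\mathbb Q$ onto the Chern polynomials of weight at most $n+1$. It sends $Q(\gamma)$ to $Q$ when $Q$ has weight $n+1$. In the Chern roots $y_i$ of $T$,
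$$q^n\,\frac{\operatorname{Td}(T)}{\operatorname{ch}\theta}=\prod_i\frac{qy_i}{1-e^{-qy_i}}.$$
Hence $\varrho(\Psi_qx)_j=q^j\varrho(x)_j$ for every $j\le n+1$.

Fix a prime $\ell$. Let $a_0<\dots<a_{n+1}$ be the first $n+2$ positive integers prime to $\ell$. By Dirichlet's theorem, choose distinct primes $q_i\notin\{p,\ell\}$ congruent to $a_i$ modulo a sufficiently high power of $\ell$.

We have $a_i\equiv a_j\pmod{\ell^{s+1}}$ exactly when $\ell^s(\ell-1)$ divides $i-j$. Therefore
$$v_\ell\Big(\prod_{j\ne i}(q_i-q_j)\Big)\le\sum_{s\ge0}\Big\lfloor\frac{n+1}{\ell^s(\ell-1)}\Big\rfloor=v_\ell(N).$$
So the operator
$$\Pi=\sum_i\frac{N}{\prod_{j\ne i}(q_i-q_j)}\,\Psi_{q_i}$$
is defined on $(\mathcal R/F)_{(\ell)}$. By Lagrange interpolation,
$$\sum_i\frac{q_i^m}{\prod_{j\ne i}(q_i-q_j)}=\begin{cases}0&0\le m\le n,\\1&m=n+1.\end{cases}$$

Thus $\varrho(\Pi x)=N\cdot\mathrm{RR}(x)$, which means that $\Pi x=(N\cdot\mathrm{RR}(x))(\gamma)$. In particular $N\cdot\mathrm{RR}(x)$ is $\ell$-integral. By (6) and (5),
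$$N\delta(x)=\delta(\Pi x)=2\langle N\cdot\mathrm{RR}(x)\rangle\quad\text{in }H^{n+1}(\mathcal S,R^\times)_{(\ell)}.$$
This holds for every $\ell$, which proves Theorem B. ∎

### 5.4 Proof of Corollary D

The group $\Gamma(\kappa)$ preserves the $t_n$-adic valuation ring $O\subset A(\kappa)$ and the $O$-span of the forms $dt_i/t_i$. On free $O$-modules, $\pi$ is naturally an extension of two functors with values over $Y_n^-$ and $Y_n^+$. So $\pi_!$ vanishes equivariantly on $K(O)$. It follows that $\delta(x)$ and all the classes $\langle Q\rangle$ formed from $T$ lie in $H'$.

In residue characteristic $0$, the group $1+\mathfrak m$ is a $\mathbb Q$-vector space and a direct summand of $R^\times$. So $H'$ is a $\mathbb Q$-vector space. In residue characteristic $p$, the group $H'$ is killed by a power of $p$. All prime factors of $N$ are at most $n+2$. In both cases we may divide the identity of Theorem B by $N$ in $H'$. ∎

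## 6. Proof of Theorem C

Put $V=\mathbb Q^n$, and let
$$\mathfrak a=\operatorname{Der}\mathbb Q[t^{\pm1}]\ltimes\mathfrak{gl}_r(\mathbb Q[t^{\pm1}])=\mathbb Q[t^{\pm1}]\otimes(V\oplus\mathfrak{gl}_r).$$
For $\xi=(v,m)\in\mathfrak a$, let $J\xi=(-\partial v/\partial t,\,m)$. This pair of matrices gives the action of $\xi$ on the standard bases of $T$ and $E$.

Regard $Q$ as an invariant polynomial on $\mathfrak{gl}_n\oplus\mathfrak{gl}_r$, with polarization $\tilde Q$. Define a linear form on $\mathfrak a^{\otimes(n+1)}$ by
$$c(\xi_0\otimes\dots\otimes\xi_n)=\operatorname{res}\tilde Q(J\xi_0,dJ\xi_1,\dots,dJ\xi_n).$$

**Lemma 6.1.** *There is a tensor $Z\in\mathfrak a^{\otimes(n+1)}$ with $c(Z)\ne0$ that is killed by the Lie bracket of any two of its factors.*

*Proof.* Choose $0\le e\le n+1$ and $m_e,\dots,m_n\in\mathfrak{gl}_r(\mathbb Q)$ such that $\tilde Q(X_0,\dots,X_{e-1},m_e,\dots,m_n)$ is a nonzero multilinear form on $\mathfrak{gl}_n$.

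View tensors as Laurent polynomials in $n+1$ points $x_0,\dots,x_n\in V$, and put $f=(t_1\cdots t_n)^{-1}$. Let $F$ be a $V^{\otimes e}$-valued polynomial, homogeneous of degree $n+e$, in the differences $y_a=x_a-x_0$. Put
$$Z_F=f(x_0)\,F\otimes m_e\otimes\dots\otimes m_n.$$

To compute $c(Z_F)$, we apply a homogeneous constant-coefficient operator of order $n+e$, restrict to the small diagonal, and take the residue. The symbol of the operator is
$$\pm\det(\alpha_1,\dots,\alpha_n)\;\tilde Q(v_0\otimes\alpha_0,\dots,v_{e-1}\otimes\alpha_{e-1},m_e,\dots,m_n),$$
where $\alpha_i\in V^*$ is dual to $x_i$. All derivatives must fall on $F$, and $\operatorname{res}(f\,dt)=1$. So $c(Z_F)$ is the pairing of $F$ with the restriction of the symbol to $\sum\alpha_i=0$.

This restriction is nonzero. Indeed, the symbol is homogeneous in each $\alpha_i$, and $n+1$ general covectors can be rescaled by nonzero scalars so that their sum is zero.

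The symbol is $GL(V)$-semi-invariant. By complete reducibility, some $F$ with $c(Z_F)\ne0$ satisfies $F(gy)=\det(g)\,g^{\otimes e}F(y)$. Such an $F$ is determined by its value at the standard basis. It is therefore a linear combination of the polynomials
$$\operatorname{vol}\cdot\,y_{a_1}\otimes\dots\otimes y_{a_e},\qquad \operatorname{vol}=\det(y_1,\dots,y_n).$$

Now bracket the factors $i$ and $j$ of $Z=Z_F$. This applies a first-order operator and then restricts to $x_i=x_j$, where $\operatorname{vol}$ vanishes. So the only terms that can survive are those in which the vector in one slot differentiates $\operatorname{vol}$ with respect to the other point.

On $x_i=x_j$, all the points lie in an affine hyperplane, and every $y_a$ is parallel to it. Moving one point in the direction $y_a$ keeps the volume zero. So these terms vanish as well. ∎

**The commuting elements.** Choose a finite-dimensional subspace $\mathfrak a'\subset\mathfrak a$ with $Z\in\mathfrak a'^{\otimes(n+1)}$. Let
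$$R_0=\bigotimes_{i=0}^n(\mathbb Q\oplus\mathfrak a'^*),$$
where each factor is a square-zero extension. This ring is $\mathbb N^{n+1}$-graded, and $Z$ is a linear form on it supported in degree $(1,\dots,1)$. Put
$$R=R_0/\{b:Z(bR_0)=0\}.$$
This is a graded, finite-dimensional local algebra, and $Z$ descends to it.

Let $\xi_i\in\mathfrak a'\otimes R$ be the tautological element of the $i$-th factor. Its coefficients generate a square-zero ideal, so $g_i=1+\xi_i$ lies in $\mathcal G_r(R)$. Lemma 6.1 gives $[\xi_i,\xi_j]=0$. Hence the $g_i$ commute.

**The value.** Let $w\in R^\times$ be the value of $\langle Q\rangle$ on the cycle
$$g_0\wedge\dots\wedge g_n=\sum_{s\in S_{n+1}}\operatorname{sgn}(s)\,[g_{s(0)}|\cdots|g_{s(n)}].$$
We compute $d\log w\in\Omega^1_{R/\mathbb Q}$.

Use continuous differential forms on $A$ over $\mathbb Q$. The residue of such an $(n+1)$-form lies in $\Omega^1_{R/\mathbb Q}$. Up to the universal sign, the explicit formulas of [GO1] are
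$$\mathrm{CC}\{f_0,\dots,f_n\}=\exp\operatorname{res}\big(\log f_0\;d\log f_1\wedge\dots\wedge d\log f_n\big)\quad\text{if }f_0-1\text{ is small},$$
$$\mathrm{CC}\{a,f_1,\dots,f_n\}=a^{\det(\nu(f_1),\dots,\nu(f_n))}\quad\text{if }a\in R^\times.$$
On symbols of monomials $t^\nu$, the value is $\pm1$. By multilinearity and antisymmetry,
$$d\log\mathrm{CC}=\pm\operatorname{res}\circ\,d\log\quad\text{on }K^M_{n+1}(A).$$

Over $\mathbb Q$, the universal Chern classes lift to $H^i(B_\bullet GL,\mathcal K_i^M)$, because Milnor $K$-cohomology also has a Gersten resolution [Ke] and hence a projective bundle formula. The map $d\log$ sends these lifts to the Hodge Chern classes. Up to sign conventions, the latter are the invariant polynomials in the Atiyah class [At1].

The Atiyah class of $T\oplus E$ is represented by the cocycle $\eta(g)=g\nabla g^{-1}-\nabla$, where $\nabla$ is the trivial connection. Thus $d\log w$ is, up to sign, the residue of $\tilde Q(\eta\cup\dots\cup\eta)$ evaluated on our cycle.

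We have $\eta(g_i)=-dJ\xi_i$, plus terms of degree at least $2$ in the $i$-th grading. Each $g_i$ acts as the identity, plus terms of positive degree in that grading. So the component of $d\log w$ in degree $(1,\dots,1)$ is
$$\pm(n+1)!\,\operatorname{res}\tilde Q(dJ\xi_0,\dots,dJ\xi_n).$$
Contract with the Euler derivation of the $0$-th grading, and then apply $Z$. The result is $\pm(n+1)!\,c(Z)$, which is nonzero. So $d\log w$ is a nonzero element of a $\mathbb Q$-vector space, and $w$ has infinite order. ∎
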